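\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{epigraph}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Optimal Dynamic Prices for Gross Substitutes]{Optimal Dynamic Prices for Gross Substitutes\\ with Demand at Most Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a seller who posts item prices before each buyer arrives, without knowing who comes next or how that buyer breaks ties. Cohen-Addad, Eden, Feldman, and Fiat asked whether such a seller can always attain maximum welfare when valuations are gross substitutes. We give a positive answer, with a polynomial-time algorithm, for any number of buyers and all gross substitutes valuations under which a buyer has use for at most two items. The proof rests on a new theorem about running the greedy algorithm on many M-convex sets in a common order. The question for larger demands remains open, and we show by examples where the method stops.
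\end{abstract}

\maketitle

\section{Introduction}
\epigraph{\textit{The most significant fact about this system is the economy of knowledge with which it operates\,\dots}}{\textsc{-F. A. Hayek}}

A central promise of the price system is that it allocates resources well while each participant attends only to her own interests. With indivisible items, the promise comes with a qualification. If items are gross substitutes, then Walrasian prices exist and support an efficient allocation \citep{kc82}. At these prices, however, a buyer may be indifferent among several bundles, and only some of them leave the right items for everybody else \citep{hsu16}. When buyers arrive in an arbitrary order and break ties as they please, every fixed price vector may lose a third of the attainable welfare \citep{ceff16}.

\citet{ceff16} proposed a remedy that keeps prices anonymous and attached to single items: the seller revises them between arrivals. They proved that such \emph{dynamic prices} attain maximum welfare when each buyer wants one item, and they asked whether the same holds for all gross substitutes valuations. The difficulty is that a single price vector must steer each of the remaining buyers to a harmless choice, because any of them may be the next to arrive.

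In this paper, we answer this question for buyers who have use for at most two items. For any number of such buyers with gross substitutes valuations, optimal dynamic prices exist and can be computed in polynomial time (Theorem \ref{thm:main}). This was known when the value of a pair is the sum of the values of its items \citep{bbs23}. That assumption excludes, for example, a firm with two different positions to fill and a consumer for whom two similar products overlap in use. Our result covers these cases and every other pattern of substitution between pairs that the gross substitutes condition permits. It also applies to buyers who purchase many items, as long as at most two items of each demanded bundle are undecided at Walrasian prices (Proposition \ref{prop:perturb}).

The seller starts from Walrasian prices and perturbs them according to an ordering of the items. The bundles that a buyer demands at the original prices form an \emph{M-convex set} once unused capacity is recorded as an additional coordinate. After the perturbation, she chooses from this set greedily. Therefore, the problem becomes an ordinal one: we need one ordering for which the greedy choice of each buyer is part of some efficient allocation. We show that this ordering can be built one item at a time, and that no earlier decision ever has to be revised (Theorem \ref{thm:order}). To see why, suppose that every candidate for the next position would mislead some buyer. Each such failure is certified by a set of items. We weight these sets by a symmetric Nash equilibrium of an auxiliary game, and we use the exchange property of M-convex sets to show that the certificates contradict each other.

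We do not settle the question for larger demands, and a solution will need a further idea. With demand three, an ordering that is built one item at a time can reach a dead end (Example \ref{ex:dead}). With demand four, it can be doomed by its first item, even when every item can go to every buyer in some efficient allocation (Proposition \ref{prop:fano}).

Our paper belongs to the literature on welfare guarantees of posted prices. Static prices attain half of the maximum welfare for a class that includes gross substitutes \citep{fgl15}. Most work on exact optimality concerns \emph{multi-demand} valuations, under which a buyer adds up the values of her best items up to a capacity. In that setting, optimal dynamic prices were found by \citet{bef20} for three buyers and by \citet{bbs23} for capacities of at most two. \citet{px22} cover four buyers, capacities of at most three, and markets with at most two efficient allocations. \citet{efrs20} treat identical items with decreasing marginal values. None of these results contains Theorem \ref{thm:main}.

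The closest papers to ours are \citet{bbs23} and \citet{bkk21}. The plan of perturbing dual prices along a suitable ordering of the items appears in both, and it is not our contribution. \citet{bkk21} study two buyers. They reduce gross substitutes valuations to the discrete convex sets of their maximizers, and they prove the conjecture of D\"utting and V\'egh on matroid rank valuations when one matroid is a simple partition matroid or both are strongly base orderable. What we add is the existence of the ordering for arbitrarily many buyers with general substitution between pairs, together with the equilibrium argument that proves it.

Section \ref{sec:model} sets up the model, and Section \ref{sec:main} states the pricing results. Section \ref{sec:limits} discusses larger demands. Section \ref{sec:math} presents the ordering theorem and outlines the proofs, and Section \ref{sec:conclusion} concludes. Complete proofs are in the Appendix.

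\section{Model}\label{sec:model}

\subsection{Buyers, Items, and Valuations}
A \textbf{market} consists of a set $N$ of $n$ buyers, a set $S$ of $m$ items, and a \textbf{valuation} $v_i:2^S\to\R_+$ for each buyer $i$. Valuations are monotone and satisfy $v_i(\emptyset)=0$. For a vector $x$ and a set $Z$ of coordinates, we write $x(Z)=\sum_{e\in Z}x_e$. The indicator vector of $Z$ is $\chi_Z$, and $\chi_e=\chi_{\{e\}}$. At prices $p\in\R^S$, the \textbf{demand} of buyer $i$ is
\[D_i(p)=\operatorname*{arg\,max}_{X\subseteq S}\;\bigl(v_i(X)-p(X)\bigr).\]

\begin{definition}
A valuation $v_i$ is \textbf{gross substitutes} if, for all $p\le p'$ and $X\in D_i(p)$, some $X'\in D_i(p')$ contains $\{e\in X:p_e=p'_e\}$. It has \textbf{demand at most $k$} if, for each $X\subseteq S$,
\[v_i(X)=\max\{v_i(Y):Y\subseteq X,\ |Y|\le k\}.\]
\end{definition}

A valuation is gross substitutes if, and only if, it is M$^\natural$-concave \citep{fy03}. Both properties in the definition are preserved when items are removed from the market.

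An \textbf{allocation} is a family $(X_i)_{i\in N}$ of disjoint bundles, and its \textbf{welfare} is $\sum_iv_i(X_i)$. The maximum welfare is $\OPT(N,S)$, and allocations that attain it are \textbf{efficient}. A vector $w\in\R^S_+$ is a \textbf{Walrasian price vector} if some allocation gives each buyer $i$ a bundle in $D_i(w)$ and allocates every item with a positive price. Such a vector exists when valuations are gross substitutes \citep{kc82}.

\subsection{Dynamic Prices}
Buyers arrive one at a time. Before each arrival, the seller posts nonnegative prices for the unsold items. She knows the valuations and the set of remaining buyers, but not which of them comes next. The arriving buyer takes any bundle in her demand and leaves. A pricing rule is an \textbf{optimal dynamic pricing} if the final allocation is efficient for every order of arrival and every way of breaking ties. Both may depend on the posted prices.

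\begin{definition}
A bundle is \textbf{legal} for buyer $i$ if she receives exactly this bundle in some efficient allocation. A price vector $p\in\R_+^S$ is \textbf{safe} if, for each buyer $i$, every bundle in $D_i(p)$ is legal for $i$.
\end{definition}

Equivalently, $X$ is legal for $i$ when
\begin{equation}\label{eq:legal}
v_i(X)+\OPT(N\setminus\{i\},S\setminus X)=\OPT(N,S).
\end{equation}
By induction on the number of buyers, posting safe prices for the remaining market at each stage is therefore an optimal dynamic pricing.

\section{Optimal Dynamic Prices}\label{sec:main}

Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that each buyer has a gross substitutes valuation with demand at most two. Then
\begin{enumerate}[(i)]
\item the market has an optimal dynamic pricing, and
\item if the values of all single items and pairs are given as rational numbers, the prices can be computed in polynomial time.
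\end{enumerate}
\end{theorem}

We outline the proof in Section \ref{sec:sketch} and give the details in Appendix \ref{app:main}. The following valuations satisfy the hypothesis, and they may be mixed freely in one market.

\begin{example}[\emph{Two Positions}]\label{ex:slots}
A firm has two positions and a nonnegative value for each worker in each position. It values a set of workers by the best way of filling at most two positions from the set. This assignment valuation is gross substitutes \citep{lln06} and has demand at most two.
\end{example}

\begin{example}[\emph{Overlapping Products}]
Products are classified by a laminar family $\mathcal L$ of categories. For each $L\in\mathcal L$, let $\phi_L$ be a nondecreasing concave function with $\phi_L(0)=0$. A consumer with room for two products has the valuation
\[v(X)=\max_{Y\subseteq X,\ |Y|\le2}\ \sum_{L\in\mathcal L}\phi_L(|Y\cap L|).\]
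It is gross substitutes because laminar concave functions are M$^\natural$-concave, and so are the functions obtained from them by a size restriction and free disposal \citep[Chapter 6]{murota03}.
\end{example}

The next example shows what can go wrong, and we return to it in the proof sketch.

\begin{example}\label{ex:run}
There are four items $a,a',d,d'$ and two buyers as in Example \ref{ex:slots}. A position is worth one when it is filled by a suitable item and zero otherwise. The suitable items are $\{a,a'\}$ and $\{d,d'\}$ for the positions of buyer 1, and $\{a,d\}$ and $\{a',d'\}$ for those of buyer 2. Neither valuation is multi-demand. The maximum welfare is four, and the legal bundles of each buyer are $\{a,d'\}$ and $\{a',d\}$.

Let all prices lie strictly between zero and one. If $a$ and $d$ are the two cheapest items and buyer 1 comes first, then she takes both, and welfare is at most three. If $a$ and $d'$ are strictly cheaper than the other items, then the prices are safe.
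\end{example}

Theorem \ref{thm:main} is derived from a result that limits only the undecided part of each demanded bundle.

\begin{proposition}\label{prop:perturb}
Suppose that valuations are gross substitutes and that $w$ is a Walrasian price vector with positive entries. Suppose also that each buyer $i$ has a set $K_i$ such that $K_i\subseteq X$ and $|X\setminus K_i|\le2$ for every $X\in D_i(w)$. Then there are safe prices arbitrarily close to $w$.
\end{proposition}

\section{Demands Larger than Two}\label{sec:limits}

Our construction lists the items one by one. It may append any item for which the choices that each buyer has made so far remain compatible with efficiency. With demand three, this procedure can fail.

\begin{example}\label{ex:dead}
There are six items $a,a',d,d',u,u'$ and two buyers. Each buyer values a bundle by the number of distinct products in it, up to a maximum of three. Buyer 1 regards $a$ and $a'$ as the same product, buyer 2 regards $d$ and $d'$ as the same product, and all other items are distinct. The maximum welfare is six.

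Let all prices lie strictly between zero and one, and list $u$ and $u'$ first. No harm is visible yet, because $\{u,u',d\}$ is legal for buyer 1 and $\{u,u',a\}$ is legal for buyer 2. However, if the third cheapest item is $a$ or $a'$, then buyer 1 takes it and leaves buyer 2 a bundle worth two. If it is $d$ or $d'$, then buyer 2 does the same to buyer 1.
\end{example}

With demand four, even the first item cannot be chosen on the basis of legality alone.

\begin{proposition}\label{prop:fano}
There is a market with eight items and two buyers, whose valuations are rank functions of matroids of rank four, such that
\begin{enumerate}[(i)]
\item each item goes to each buyer in some efficient allocation, and
\item there is an item $e$ that does not have minimum price under any safe price vector.
\end{enumerate}
\end{proposition}

The market is built from the Fano plane in Appendix \ref{app:aux}. It does have safe prices, so it is not a counterexample to the conjecture of D\"utting and V\'egh.

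\section{Key Mathematical Results and Proof Sketch of Theorem \ref{thm:main}}\label{sec:math}

\subsection{M-convex Sets}
Let $E$ be a finite set.

\begin{definition}
A nonempty finite set $B\subseteq\Z^E$ is \textbf{M-convex} if it has the following \textbf{exchange property}. For all $z,x\in B$ and $f\in E$ with $z_f>x_f$, there is $g\in E$ with $z_g<x_g$ such that
\[z-\chi_f+\chi_g\in B\quad\text{and}\quad x+\chi_f-\chi_g\in B.\]
The \textbf{rank function} of $B$ is $r(Z)=\max_{x\in B}x(Z)$ for $Z\subseteq E$.
\end{definition}

We use four standard facts; see \citet[Chapters 4 and 6]{murota03} and, for the last one, also \citet{fy03}.
\begin{description}
\item[F1] The rank function $r$ of an M-convex set $B$ is submodular. An integer vector $x$ is in $B$ if, and only if, $x(E)=r(E)$ and $x(Z)\le r(Z)$ for every $Z\subseteq E$.
\item[F2] The Minkowski sum of M-convex sets is M-convex, and its rank function is the sum of their rank functions.
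\item[F3] The maximizers of a linear function over an M-convex set form an M-convex set.
\item[F4] If $v_i$ is gross substitutes and $0\notin S$ is an additional coordinate, then $\{\chi_X-|X|\chi_0:X\in D_i(p)\}$ is M-convex for every $p$.
\end{description}

\subsection{A Common Order for Greedy Choices}
Let $0$ be a distinguished element of $E$. A \textbf{pair system} consists of M-convex sets $B_i\subseteq\Z_+^E$ for $i\in N$ and a vector $b\in\sum_iB_i$ such that every $x\in\bigcup_iB_i$ satisfies
\[x(E)=2\quad\text{and}\quad x_e\le1\ \text{ for each } e\ne0.\]
A \textbf{decomposition} is a family $(y^i)_{i\in N}$ with $y^i\in B_i$ and $\sum_iy^i=b$.

A \textbf{list} is a sequence $P=(e_1,\dots,e_t)$ of distinct elements of $E$. We also write $P$ for the set of its elements, and $Pf$ for the list with $f$ appended. Let $B_i^P$ be the set of $x\in B_i$ for which $(x_{e_1},\dots,x_{e_t})$ is lexicographically largest. Thus, $B_i^P$ consists of the vectors that are consistent with the first $t$ steps of the greedy algorithm. Its members agree on $P$, and it is M-convex by F3.

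\begin{definition}
A list $P$ is \textbf{viable for $i$} if some decomposition satisfies $y^i\in B_i^P$. It is \textbf{viable} if it is viable for every $i\in N$.
\end{definition}

The decomposition may depend on $i$. The empty list is viable.

\begin{theorem}\label{thm:order}
In a pair system, let $P$ be a viable list that omits some element of $E$. Then $Pf$ is viable for some $f\in E\setminus P$. In particular, there is a viable list of all elements of $E$.\footnote{The restriction to one coordinate that can equal two is needed. If $N=\{1\}$, $E=\{0,e\}$, $B_1=\{2\chi_0,\chi_0+\chi_e,2\chi_e\}$, and $b=\chi_0+\chi_e$, then no nonempty list is viable.}
\end{theorem}

\subsection{Sketch of the Proof of Theorem \ref{thm:main}}\label{sec:sketch}
The proof has three steps.

\smallskip
\noindent\emph{Step 1:} The market defines a pair system.

After setting aside unneeded items, we find positive Walrasian prices. We record each demanded bundle as a vector whose coordinate $0$ counts unused capacity. Decompositions then correspond to efficient allocations.

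\smallskip
\noindent\emph{Step 2:} The pair system has a viable list of all elements.

Let $r_i$ be the rank function of $B_i$, and define the \textbf{slack} of a set $Z\subseteq E$ by
\[s(Z)=\sum_{i\in N}r_i(Z)-b(Z)\ \ge\ 0.\]
In every decomposition, the shortfalls $r_i(Z)-y^i(Z)$ add up to $s(Z)$. A buyer's choice is illegal exactly when her shortfall on some set exceeds its slack. In Example \ref{ex:run}, with all Walrasian prices equal to $1/2$, the set $\{a',d'\}$ has slack one. The list $(a,d)$ is not viable because it gives buyer 1 a shortfall of two on this set.

Suppose that every candidate $f$ for the next position is ruled out by such a set $Z_f$. We choose weights $\lambda_f$ so that each candidate with positive weight is covered at least as heavily by the weighted sets as any other candidate. By the exchange property, a buyer who is responsible for a set of slack one cannot avoid a weighted shortfall as large as the weight of that set. These unavoidable shortfalls exhaust the weighted slack. A second application of the exchange property shows that one of them is strictly larger, which is a contradiction.

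\smallskip
\noindent\emph{Step 3:} A viable list of all elements gives safe prices.

We give small discounts to the items listed before $0$ and add small surcharges to those listed after it. Each buyer then demands only her greedy choice, which is legal.

\section{Conclusion}\label{sec:conclusion}
We have shown that anonymous item prices, revised between arrivals, can fully coordinate any gross substitutes market in which each buyer has use for at most two items. Additivity within pairs is not needed. Once Walrasian prices are fixed, the argument relies only on the discrete convexity of the demand sets.

The question of \citet{ceff16} remains open for general gross substitutes valuations. Section \ref{sec:limits} shows that a construction for larger demands has to look ahead or revise its earlier decisions. Demand three is the natural next case.

\appendix

\section{Main Proofs}\label{app:main}

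\subsection*{Proof of Theorem \ref{thm:order}}
Fix a viable list $P$, and let $R=E\setminus P\ne\emptyset$. We say that $i$ \emph{blocks} $f\in R$ if $Pf$ is not viable for $i$. In this case $B_i^{Pf}\ne B_i^P$, so
\begin{equation}\label{eq:pos}
z_f\ge1\quad\text{for every } z\in B_i^{Pf}.
\end{equation}
We first describe the certificates of blocking.

\begin{lemma}\label{lem:cert}
For each $i$ and each $f$ that $i$ blocks, we can choose a set $Z(i,f)\subseteq E$ so that the following statements hold, where $Z=Z(i,f)$.
\begin{enumerate}[(a)]
\item $r_i(Z)-z(Z)\ge s(Z)+1$ for every $z\in B_i^{Pf}$.
\item $s(Z)\in\{0,1\}$. If $s(Z)=1$, then $r_i(Z)=2$, $z(Z)=0$ for every $z\in B_i^{Pf}$, and $f\notin Z$.
\item For fixed $i$, all chosen sets $Z(i,f)$ of slack one are equal.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cert}]
Any set that satisfies (a) also satisfies (b). This follows from \eqref{eq:pos}, from $r_i(Z)\le2$, and from the fact that $s(Z)$ is a nonnegative integer. It remains to obtain (a) and (c).

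Fix a buyer $i$ who blocks some element. All $x\in B_i^P$ have the same value of $x(P)$, and this value is at most one by \eqref{eq:pos}.

\smallskip
\noindent\emph{Case 1:} $x(P)=0$ for $x\in B_i^P$. Then all vectors in $B_i$ vanish on $P$, so $B_i^P=B_i$. Suppose that $i$ blocks $f$. Then $b\notin B_i^{Pf}+\sum_{j\ne i}B_j$, although $b$ has the same coordinate sum as the members of this set. By F1 and F2, there is a set $Z$ with
\[b(Z)\ \ge\ 1+\max_{z\in B_i^{Pf}}z(Z)+\sum_{j\ne i}r_j(Z).\]
This is (a), and we let $Z(i,f)=Z$.

We show that $s(Z)=1$ is possible only for $f=0$, which gives (c). Suppose that $s(Z)=1$ and $f\ne0$. Take $z\in B_i^{Pf}$ and, by (b), $x\in B_i$ with $x(Z)=2$. Then $z_f=1$, and $x_f=0$ because $f\notin Z$. By the exchange property, $x'=x+\chi_f-\chi_g\in B_i$ for some $g\neq f$. Since $x'_f=1$, we have $x'\in B_i^{Pf}$. However, $x'(Z)\ge1$, which contradicts (b).

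\smallskip
\noindent\emph{Case 2:} $x(P)=1$ for $x\in B_i^P$. Let $e\in P$ be the coordinate at which these vectors equal one. Define the submodular function
\[\tau(Z)=\sum_{j\ne i}r_j(Z)-b(Z)+\chi_e(Z).\]
We have $\tau(E)=2(n-1)-2n+1=-1$. By F1 and F2, for each $g\in E$,
\begin{equation}\label{eq:tau}
b-\chi_e-\chi_g\in\sum_{j\ne i}B_j\quad\Longleftrightarrow\quad \tau(Z)+\chi_g(Z)\ge0\ \text{ for every } Z\subseteq E.
\end{equation}
Because $P$ is viable for $i$, these conditions hold for some $g$. Hence, the minimum of $\tau$ is $-1$. The minimizers of a submodular function are closed under intersection, so $\tau$ has a smallest minimizer $Z^*$.

Suppose that $i$ blocks $f$. By \eqref{eq:pos}, the only member of $B_i^{Pf}$ is $z=\chi_e+\chi_f$, and the conditions in \eqref{eq:tau} fail for $g=f$. Therefore, some minimizer of $\tau$ omits $f$, so $f\notin Z^*$. It follows that
\[s(Z^*)=\tau(Z^*)+r_i(Z^*)-\chi_e(Z^*)=r_i(Z^*)-z(Z^*)-1.\]
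Thus, $Z(i,f)=Z^*$ satisfies (a). It does not depend on $f$, so (c) holds.
\end{proof}

Suppose, for contradiction, that each $f\in R$ is blocked by some buyer $i(f)$, and write $Z_f=Z(i(f),f)$. Consider the symmetric two-player game with strategy set $R$ in which playing $g$ against $f$ pays one if $g\in Z_f$ and zero otherwise. Every finite symmetric game has a symmetric equilibrium in mixed strategies \citep{nash51}. Let $\lambda$ be such an equilibrium strategy, and define
\[c=\sum_{f\in R}\lambda_f\,\chi_{Z_f}\in\R^E.\]
The payoff of $g\in R$ against $\lambda$ is $c_g$. Therefore,
\begin{equation}\label{eq:nash}
\lambda_f>0\quad\Longrightarrow\quad c_f\ge c_g\ \text{ for every } g\in R.
\end{equation}
For each buyer $i$, let
\[h_i=\max_{x\in B_i}c\cdot x,\qquad \Delta_i=\sum_{f\in R}\lambda_fr_i(Z_f)-h_i,\qquad \Lambda_i=\sum_{f:\,i(f)=i}\lambda_fs(Z_f).\]
Call $x\in B_i$ \emph{$c$-optimal} if $c\cdot x=h_i$. For every $c$-optimal $x\in B_i$,
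\begin{equation}\label{eq:delta}
\Delta_i=\sum_{f\in R}\lambda_f\bigl(r_i(Z_f)-x(Z_f)\bigr),
\end{equation}
and every term of this sum is nonnegative. Moreover, by the definition of slack,
\begin{equation}\label{eq:sum}
\sum_{i}\Lambda_i=\sum_{f\in R}\lambda_fs(Z_f)=\sum_i\Delta_i+\Bigl(\sum_ih_i-c\cdot b\Bigr).
\end{equation}
The expression in parentheses is nonnegative because $b\in\sum_iB_i$.

\begin{claim}\label{claim:lower}
For each buyer $i$, we have $\Delta_i\ge\Lambda_i$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:lower}]
We may assume that $\Lambda_i>0$. By Lemma \ref{lem:cert}, $\Lambda_i$ is the total weight of the elements $f$ with $i(f)=i$ and $s(Z_f)=1$. These elements have a common set $Z_f=Z$, and $r_i(Z)=2$. By \eqref{eq:delta}, it suffices to find a $c$-optimal $x\in B_i$ with $x(Z)\le1$.

Fix one of these elements $f$ with $\lambda_f>0$, and fix $z\in B_i^{Pf}$. Let $x$ be $c$-optimal, and suppose that $x(Z)=2$. Since $f\notin Z$, we have $x_f=0<z_f$. By the exchange property, there is $g\ne f$ such that both $z-\chi_f+\chi_g$ and $x'=x+\chi_f-\chi_g$ belong to $B_i$. If $g$ were in $P$, then $z-\chi_f+\chi_g$ would be lexicographically larger on $P$ than $z\in B_i^P$. Hence, $g\in R$, and \eqref{eq:nash} gives $c\cdot x'\ge c\cdot x$. Thus, $x'$ is $c$-optimal. Finally, $x'(Z)\le1$ because $x'_f=1$ and $f\notin Z$.
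\end{proof}

Claim \ref{claim:lower} and \eqref{eq:sum} imply that
\begin{equation}\label{eq:equal}
\Delta_i=\Lambda_i\ \text{ for each } i,\qquad\text{and}\qquad\sum_ih_i=c\cdot b.
\end{equation}
By the second equation, every vector in every decomposition is $c$-optimal.

\begin{claim}\label{claim:opt}
If $\lambda_f>0$, then, for each buyer $i$, the set $B_i^{Pf}$ contains a $c$-optimal vector.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:opt}]
Since $P$ is viable, $B_i^P$ contains a vector from a decomposition, and this vector is $c$-optimal. Among the $c$-optimal vectors in $B_i^P$, choose $x$ with the largest $x_f$. Let $z\in B_i^{Pf}$, and suppose that $z_f>x_f$. By the exchange property, $x'=x+\chi_f-\chi_g\in B_i$ for some $g$ with $z_g<x_g$. The vectors $x$ and $z$ agree on $P$, so $g\in R$. Hence, $x'\in B_i^P$, and $x'$ is $c$-optimal by \eqref{eq:nash}. This contradicts the choice of $x$. Therefore, $x_f=z_f$ and $x\in B_i^{Pf}$.
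\end{proof}

Suppose first that $\Lambda_i>0$ for some $i$. Take $f$ and $Z$ as in the proof of Claim \ref{claim:lower}, and take a $c$-optimal $x\in B_i^{Pf}$. By Lemma \ref{lem:cert}(a), $r_i(Z)-x(Z)\ge2$. Then \eqref{eq:delta} gives $\Delta_i\ge2\Lambda_i>\Lambda_i$.

Suppose next that $\Lambda_i=0$ for every $i$. Take any $f$ with $\lambda_f>0$, let $i=i(f)$, and take a $c$-optimal $x\in B_i^{Pf}$. By Lemma \ref{lem:cert}(a), $r_i(Z_f)-x(Z_f)\ge1$. Then \eqref{eq:delta} gives $\Delta_i\ge\lambda_f>0=\Lambda_i$.

Both cases contradict \eqref{eq:equal}. Hence, some $f\in R$ is blocked by no buyer, and $Pf$ is viable. The last statement of the theorem follows by induction from the empty list. \qed

\subsection*{Proof of Proposition \ref{prop:perturb}}
For any $w\ge0$ and any allocation $(X_i)$,
\begin{equation}\label{eq:dual}
\sum_iv_i(X_i)=\sum_i\bigl(v_i(X_i)-w(X_i)\bigr)+w\Bigl(\bigcup_iX_i\Bigr)\le\sum_i\max_{X\subseteq S}\bigl(v_i(X)-w(X)\bigr)+w(S).
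\end{equation}
Equality holds exactly when $X_i\in D_i(w)$ for each $i$ and all items with positive prices are allocated. For the given Walrasian price vector $w$, some allocation attains equality. Since $w$ is positive, the efficient allocations are precisely the partitions of $S$ with $X_i\in D_i(w)$ for each $i$.

Let $E=S\cup\{0\}$. For $X\in D_i(w)$, define
\[x^i(X)=\chi_{X\setminus K_i}+\bigl(2-|X\setminus K_i|\bigr)\chi_0,\]
and let $B_i=\{x^i(X):X\in D_i(w)\}$. This set is a translate of the set in F4, so it is M-convex. Define $b_e=1-|\{i:e\in K_i\}|$ for $e\in S$ and $b_0=2n-b(S)$. Bundles $X_i\in D_i(w)$ partition $S$ if, and only if, $\sum_ix^i(X_i)=b$. Therefore, we have a pair system whose decompositions correspond to the efficient allocations.

By Theorem \ref{thm:order}, there is a viable list $P=(e_1,\dots,e_{m+1})$ of all elements of $E$. Each $B_i^P$ consists of one vector $x^i(X_i^*)$, and $X_i^*$ is legal for $i$ by viability. Define $q_{e_t}=3^{-t}$ and
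\begin{equation}\label{eq:price}
p_e=w_e-\varepsilon(q_e-q_0)\qquad\text{for } e\in S.
\end{equation}
For all sufficiently small $\varepsilon>0$, the prices $p$ are positive and $D_i(p)\subseteq D_i(w)$ for each $i$. For $X\in D_i(w)$,
\[v_i(X)-p(X)=v_i(X)-w(X)+\varepsilon\bigl(q(K_i)-(|K_i|+2)q_0\bigr)+\varepsilon\,q\cdot x^i(X),\]
and only the last term varies over $D_i(w)$. Suppose that $x,x'\in B_i$ first differ at $e_t$, where $x$ is larger. Since $x'$ has coordinate sum two,
\[q\cdot x-q\cdot x'\ge3^{-t}-2\cdot3^{-t-1}>0.\]
Hence, the unique maximizer of $q\cdot x$ over $B_i$ is the member of $B_i^P$. We conclude that $D_i(p)=\{X_i^*\}$ for each $i$, so $p$ is safe. \qed

\subsection*{Proof of Theorem \ref{thm:main}}
The hypothesis is inherited by the market that remains after each purchase. Therefore, it suffices to construct safe prices.

\smallskip
\noindent\emph{Proof of (i):} Remove items one at a time as long as the maximum welfare does not change. Give each removed item a price above $\max_iv_i(S)$, so that it belongs to no demanded bundle. Efficient allocations of the reduced market are efficient in the original market. Hence, we may assume that $S$ is nonempty and that
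\[\delta=\frac1{m+1}\min_{e\in S}\bigl(\OPT(N,S)-\OPT(N,S\setminus\{e\})\bigr)>0.\]

Add an auxiliary buyer with the valuation $\delta|X|$, which is gross substitutes. The enlarged market has a Walrasian price vector $w$, and an allocation that it supports is efficient by \eqref{eq:dual}. Any allocation that gives the auxiliary buyer an item has welfare at most
\[\OPT(N,S)-(m+1)\delta+m\delta<\OPT(N,S).\]
Thus, she receives nothing. The empty bundle is in her demand, so $w_e\ge\delta$ for each $e\in S$. Moreover, $w$ is a Walrasian price vector of the market without her.

At positive prices, a buyer with demand at most two demands only bundles with at most two items. Therefore, Proposition \ref{prop:perturb} applies with $K_i=\emptyset$ and gives safe prices.

\smallskip
\noindent\emph{Proof of (ii):} Consider the linear program
\[\text{minimize }\ \sum_iu_i+w(S)\quad\text{subject to}\quad w\ge0,\quad u_i\ge v_i(X)-w(X)\ \text{ for } i\in N,\ X\subseteq S,\ |X|\le2.\]
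It has polynomial size. At nonnegative prices, each buyer's maximum utility is attained by a bundle with at most two items. Hence, by \eqref{eq:dual} and the existence of Walrasian prices, the value of the program is $\OPT(N,S)$, and the vectors $w$ in its optimal solutions are the Walrasian price vectors. The same holds for every submarket. In polynomial time, we can therefore remove the unneeded items, compute $\delta$, find a Walrasian price vector with $w_e\ge\delta$ for each $e$, and use \eqref{eq:legal} to identify all legal bundles with at most two items.

Each $B_i$ has $O(m^2)$ members. A list $P$ is viable exactly when each $B_i^P$ contains the vector of a legal bundle, which we can check by enumeration. By Theorem \ref{thm:order}, trying all candidates at each position produces a viable list of all elements after $O(m^2)$ such checks. No equilibrium of the auxiliary game has to be computed.

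Finally, let $\gamma$ be the smallest positive difference between a buyer's utilities at $w$ from two bundles with at most two items, with $\gamma=1$ if there is no such difference. Use $\varepsilon=\min\{\delta,\gamma\}$ in \eqref{eq:price}. Since $0<q_e\le1/3$ for each $e\in E$, prices remain positive, and the utility difference between two such bundles changes by at most $2\varepsilon/3<\gamma$. Hence, $D_i(p)\subseteq D_i(w)$ for each $i$, as required. \qed

\section{Proof of the Auxiliary Result}\label{app:aux}

\subsection*{Proof of Proposition \ref{prop:fano}}
The items are the seven nonzero vectors of $\F_2^3$, which we call points, and one more item $e$. A line is a set of three points with sum zero. Fix a point $g$. Each buyer represents the items by vectors in $\F_2^4$ as follows, and she values a bundle by its rank.
\[
\begin{array}{c|ccc}
 & \text{point } x\ne g & \text{point } g & \text{item } e\\ \hline
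\text{buyer 1} & (x,0) & (g,1) & (\mathbf 0,1)\\
\text{buyer 2} & (x,1) & (g,0) & (\mathbf 0,1)
\end{array}
\]
For both buyers, the bases that contain $e$ are the sets $X\cup\{e\}$ where $X=\{x,y,z\}$ is a basis of $\F_2^3$. The complement of such a set consists of the line $\ell(X)=\{x+y,x+z,y+z\}$ and the point $x+y+z$. Every line, together with any point outside it, arises in this way. The complement is a basis for a buyer exactly when her last coordinates sum to one on $\ell(X)$. This happens for buyer 1 when $g\in\ell(X)$, and for buyer 2 when $g\notin\ell(X)$. Hence, the maximum welfare is eight, and
\begin{equation}\label{eq:fano}
X\cup\{e\}\ \text{ is legal for buyer 1 only if } g\notin\ell(X),\ \text{ and for buyer 2 only if } g\in\ell(X).
\end{equation}
Both conditions are also sufficient.

\smallskip
\noindent\emph{Proof of (i):} Item $e$ can go to either buyer. Any point goes to buyer 1 when we choose $\ell(X)$ through that point and $g$. Any point other than $g$ goes to buyer 2 when we choose $\ell(X)$ through that point and not through $g$. The point $g$ goes to buyer 2 when we choose $X$ with $x+y+z=g$.

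\smallskip
\noindent\emph{Proof of (ii):} Suppose that $p$ is safe and that $e$ has minimum price. Legal bundles are bases, and all bases have value four. Therefore, each buyer demands all of her bases of minimum price. One of them contains $e$, because $e$ can be exchanged into any basis without raising its price. Let $X$ be a basis of $\F_2^3$ of minimum price. Then both buyers demand $X\cup\{e\}$, which contradicts \eqref{eq:fano}. \qed

\medskip
To see that this market has safe prices, let $\{x,y,g\}$ be a basis of $\F_2^3$. Choose distinct prices in $(0,1)$ so that the five cheapest items, in order, are $x,y,g,x+y,e$. Buyer 1 demands $\{x,y,g,e\}$, which is legal because $g\notin\ell(\{x,y,g\})$. Buyer 2 demands $\{x,y,g,x+y\}$, whose complement $\{x+g,y+g,x+y+g,e\}$ is a basis for buyer 1.

\end{document}
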